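\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\hA}{\widehat A}
\newcommand{\hM}{\widehat M}

\title[A short proof of the metastable $\Gamma$-expansion]{A short proof
of the metastable $\Gamma$-expansion for finite state Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertini, Gabrielli and Landim described the metastable behavior of a
sequence of Markov chains on a fixed finite set in two ways: by the
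limits of the transition probabilities at all time-scales, and by a
$\Gamma$-expansion of the level two large deviations rate functional.

We give a short, self-contained proof of both theorems, including the
existence and the separation of the time-scales. Reversibility is not
assumed. An induction based on elementary matrix estimates shows that
the Feynman--Kac semigroups converge at each metastable time-scale.
The first theorem is the case of a vanishing potential. The second one
follows by convex duality from the continuity of the spectral radius.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec0}

A Markov chain with some very small jump rates relaxes to equilibrium
in stages. Bertini, Gabrielli and Landim \cite{bgl} showed that, on a
fixed finite state space, these stages can be read from the semigroup
and also from the large deviations rate functional of the empirical
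measure. In this article we derive both descriptions from a single
limit theorem for matrices.

Let $\ms L_n$, $n\ge 1$, be irreducible Markov generators on a finite
set $V$. Under the hypothesis \eqref{mh} on the jump rates, a recursive
procedure \cite{bl11, lx} yields
\begin{itemize}
\item[(a)] time-scales $1=\theta^{(0)}_n, \theta^{(1)}_n, \dots,
\theta^{(\mf q)}_n$, each much longer than the preceding one;
\item[(b)] for each level $p$, probability measures $\pi^{(p)}_j$,
$j\in S_p$, with disjoint supports, and a Markov generator
$\bb L^{(p)}$ on $S_p$.
\end{itemize}
Let $M_p$ be the matrix whose rows are the measures $\pi^{(p)}_j$, and
$A_p$ the matrix of the probabilities of being absorbed by their
supports. The first theorem of \cite{bgl} asserts that for $t>0$
\begin{equation}
\label{i1}
\lim_{n\to\infty} e^{t\theta^{(p)}_n \ms L_n} \;=\;
A_p\, e^{t\bb L^{(p)}} M_p\;,
\end{equation}
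and gives the limits at the intermediate time-scales, which had been
studied by Freidlin and Koralov \cite{fk}. The second one concerns the
level two rate functional $\ms I_n$ of a reversible chain. It states
that
\begin{equation}
\label{i2}
\ms I_n \;=\; \ms I^{(0)} \;+\; \sum_{p=1}^{\mf q}
\frac{1}{\theta^{(p)}_n}\, \ms I^{(p)}\;,
\end{equation}
meaning that $\theta^{(p)}_n \ms I_n$ $\Gamma$-converges to
$\ms I^{(p)}$, the rate functional of $\bb L^{(p)}$ lifted to $V$.
Such an expansion was first obtained for diffusions by Di Ges\`u and
Mariani \cite{gm}.

The proof of \eqref{i1} in \cite{bgl} starts from the convergence of
the trace process established in \cite{lx} and from the criterion of
\cite{llm}. That of \eqref{i2} builds a recovery sequence and controls
it with capacity estimates. Landim \cite{l23} removed the reversibility
assumption by means of trace, reflected and tilted dynamics. Extensions
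to currents and to varying state spaces appear in \cite{kl, lms}. Choi
\cite{choi}, for an irreducible limit chain, and Kim and Seo \cite{ks},
in general, showed that the $\Gamma$-limits follow from the convergence
of resolvents. In \cite{ks} the metastable hierarchy is a hypothesis,
and recovery sequences are assembled, one communication class at a
time, from invariant measures of tilted processes.

We add a potential $f\colon V\to\bb R$ to \eqref{i1}. Writing $D_f$ for
the diagonal matrix with entries $f(x)$, we prove by induction on $p$
that
\begin{equation}
\label{i3}
\lim_{n\to\infty} e^{t(\theta^{(p)}_n \ms L_n + D_f)} \;=\;
A_p\, e^{t(\bb L^{(p)} + D_{M_pf})}\, M_p\;.
\end{equation}
The induction rests on a remark about signs. When $\ms L_n$ is applied
to the equilibrium potential of a well, the result has a constant sign
on each well, so averaging over a well produces no cancellation. This
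gives the separation of the time-scales (Lemma \ref{l1}) and reduces
\eqref{i3} to a linear differential equation (Lemma \ref{l2}). The
potential costs nothing in this argument. Taking spectral radii in
\eqref{i3} shows that the Legendre transforms of
$\theta^{(p)}_n\ms I_n$ converge, and \eqref{i2} follows. We need no
convergence on path space, no hitting time estimate and no construction
of recovery sequences adapted to the dynamics.

Several ingredients are known. Lemma \ref{l0} follows an idea of
\cite{bl11, lx}. Harmonic extensions from the wells are used in
\cite{bgl}, where the first step of Lemma \ref{l1} also has an
analogue. Lemma \ref{l2} is an averaging argument in the spirit of
Kurtz \cite{k73}, and limits of the form \eqref{i1} go back to
\cite{cwsc, rw} for rates which are analytic in a small parameter. The
two facts from convex analysis are due to Donsker and Varadhan
\cite{dv} and to Wijsman \cite{w}; their short proofs are included in
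the appendix. What we believe to be new is the induction of Section
\ref{sec3} and the derivation of \eqref{i2} from \eqref{i3}.

\section{The model}
\label{sec1}

Fix a finite set $V$ with at least two points and a set $E$ of directed
edges. For $n\ge 1$, let $X^{(n)}_t$ be an irreducible continuous-time
Markov chain on $V$ whose jump rates $R_n(x,y)$ are positive exactly
when $(x,y)\in E$. We write $\ms L_n$ for its generator,
$P^n_t = e^{t\ms L_n}$ for its transition matrix, $\lambda_n(x)$ for
its holding rates, $\pi_n$ for its stationary state and $\mb P^n_x$ for
its law when it starts from $x$. For $W\subset V$, $H_W$ is the hitting
time of $W$, and $H^+_W$ is the first time, from the first jump on, at
which the chain is in $W$.

Measures are row vectors and functions are column vectors, so that
$\mu f = \sum_x \mu(x) f(x)$. The set of probability measures on a
finite set $S$ is $\ms P(S)$. Rectangular matrices carry the norm
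$\Vert B\Vert = \max_x \sum_y |B(x,y)|$. It is submultiplicative, and
it equals $1$ on stochastic matrices. For positive sequences,
$a_n\prec b_n$ stands for $a_n/b_n\to 0$.

\subsection*{The main assumption}

As in \cite{bgl}, we suppose throughout that each rate $R_n(x,y)$ has a
finite limit, and we call $\bb L^{(0)}$ the limit of $\ms L_n$. We also
suppose that for all $m\ge 1$ and all edges
$e_1, \dots, e_m, e'_1, \dots, e'_m\in E$, not necessarily distinct,
\begin{equation}
\label{mh}
\frac{R_n(e_1) \cdots R_n(e_m)}{R_n(e'_1) \cdots R_n(e'_m)}
\quad\text{converges in } [0,\infty]\;.
\end{equation}

\subsection*{The trace process}

For a non-empty set $W\subset V$, let
\begin{equation*}
R^W_n(x,y) \;=\; \lambda_n(x)\, \mb P^n_x\big[\, X(H^+_W) = y\,\big]\;,
\quad x\neq y\in W\;.
\end{equation*}
These are the jump rates of the chain watched only while it is in $W$.
We use two elementary properties \cite[Section 6]{bl10}. This chain is
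irreducible, with stationary state $\pi_n(\,\cdot\,|\,W)$. Moreover,
for distinct $x,y,z\in W$,
\begin{equation}
\label{elim}
R^{W\setminus\{z\}}_n(x,y) \;=\; R^W_n(x,y) \;+\;
\frac{R^W_n(x,z)\, R^W_n(z,y)}{\sum_{w\in W\setminus\{z\}} R^W_n(z,w)}\;,
\end{equation}
since a jump from $x$ to $y$ is either direct or made through $z$.

\subsection*{A rooted tree}

We recall the construction of \cite{bgl} in matrix notation. Level $p$
consists of disjoint subsets $\ms V^{(p)}_j$, $j\in S_p$, of $V$,
called wells, a stochastic $V\times S_p$ matrix $A_p$, a stochastic
$S_p\times V$ matrix $M_p$, a time-scale $\theta^{(p)}_n$ and a
generator $\bb L^{(p)}$ on $S_p$. At level $0$, take $S_0=V$,
$\ms V^{(0)}_x=\{x\}$, $A_0=M_0=I$ and $\theta^{(0)}_n=1$.

Suppose that level $p$ has been defined. Let $\mf R^{(p)}_m$,
$m\in S_{p+1}$, be the closed irreducible classes of $\bb L^{(p)}$.
Let $\mf M^{(p)}(m,\cdot)$ be the stationary state of $\bb L^{(p)}$
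supported on $\mf R^{(p)}_m$, and $\mf A^{(p)}(j,m)$ the probability
that the chain generated by $\bb L^{(p)}$ is absorbed in
$\mf R^{(p)}_m$ when it starts from $j$. Put
\begin{equation*}
\ms V^{(p+1)}_m = \bigcup_{j\in \mf R^{(p)}_m} \ms V^{(p)}_j\;, \qquad
A_{p+1} = A_p\, \mf A^{(p)}\;, \qquad M_{p+1} = \mf M^{(p)} M_p\;.
\end{equation*}
By the ergodic theorem, $e^{t\bb L^{(p)}} \to \mf A^{(p)}\mf M^{(p)}$
as $t\to\infty$, so that
\begin{equation}
\label{erg}
\lim_{t\to\infty} A_p\, e^{t\bb L^{(p)}} M_p \;=\; A_{p+1} M_{p+1}\;.
\end{equation}
The metastable states are the rows $\pi^{(p)}_j = M_p(j,\cdot)$. The
entry $A_p(x,j)$ is denoted by $\mf a^{(p-1)}(x,j)$ in \cite{bgl}. By
induction on $p$,
\begin{equation}
\label{well}
\pi^{(p)}_j \text{ has support } \ms V^{(p)}_j\;, \qquad
A_p(x,\cdot) = \delta_j \;\text{ for } x\in \ms V^{(p)}_j\;.
\end{equation}
In particular, $M_pA_p=I$. We write $\ms V^{(p)}$ for the union of the
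wells of level $p$, and
$\breve{\ms V}^{(p)}_j = \ms V^{(p)}\setminus \ms V^{(p)}_j$.

It remains to define the time-scale and the generator of a level
$p\ge 1$ whose wells are known. If there is only one well, the
construction stops, and we set $\mf q=p-1$ and
$\theta^{(\mf q+1)}_n=+\infty$. Otherwise, for $i\neq j\in S_p$, let
\begin{equation}
\label{rates}
r^{(p)}_n(i,j) = \sum_{x\in \ms V^{(p)}_i}
\frac{\pi_n(x)}{\pi_n(\ms V^{(p)}_i)} \sum_{y\in \ms V^{(p)}_j}
R^{\ms V^{(p)}}_n(x,y)\;, \qquad
\frac 1{\theta^{(p)}_n} = \sum_{i\neq j} r^{(p)}_n(i,j)\;.
\end{equation}
The last sum is positive by irreducibility. This is the time-scale of
\cite{bgl}, because the capacity between $\ms V^{(p)}_i$ and
$\breve{\ms V}^{(p)}_i$ is, by its definition,
$\pi_n(\ms V^{(p)}_i) \sum_{j\neq i} r^{(p)}_n(i,j)$. Finally,
$\bb L^{(p)}$ is the generator with jump rates
\begin{equation}
\label{lim}
r^{(p)}(i,j) \;=\; \lim_{n\to\infty} \theta^{(p)}_n\, r^{(p)}_n(i,j)\;.
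\end{equation}

\begin{lemma}
\label{l0}
The limits \eqref{lim} exist, and the construction stops after finitely
many steps.
\end{lemma}

\begin{proof}
Say that a sequence has degree $d$ if it is the quotient of two
homogeneous polynomials in the rates $R_n(e)$, $e\in E$, with
non-negative coefficients independent of $n$, whose degrees differ by
$d$. The zero sequence is given every degree. Sums of sequences of
degree $d$ have degree $d$, and degrees add in products and subtract in
quotients. A sequence of degree $0$ converges in $[0,\infty]$. Indeed,
by \eqref{mh}, one of the monomials in its numerator or denominator is
of maximal order. After division by this monomial, the numerator and
the denominator have finite limits, which are not both zero.

Removing points one at a time in \eqref{elim}, we see that every
$R^W_n(x,y)$ has degree $1$. Hence
$\pi_n(x)/\pi_n(y) = R^{\{x,y\}}_n(y,x)/R^{\{x,y\}}_n(x,y)$ has degree
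$0$, and $r^{(p)}_n(i,j)$ has degree $1$. The sequences
$\theta^{(p)}_n r^{(p)}_n(i,j)$ have degree $0$ and add up to $1$. They
therefore converge, and $\bb L^{(p)}\neq 0$. A non-zero generator has
fewer closed irreducible classes than states, so $|S_{p+1}|<|S_p|$.
\end{proof}

\section{The main results}
\label{sec2}

The first two statements are Theorem 3.1 and Proposition 3.2 of
\cite{bgl}. The separation of the time-scales, which \cite{bgl} takes
from \cite{lx}, is here part of the conclusion.

\begin{theorem}
\label{mt0}
We have $\theta^{(p-1)}_n\prec\theta^{(p)}_n$ for $1\le p\le \mf q$,
and the following assertions hold.
\begin{itemize}
\item[(a)] If $1\le p\le \mf q+1$ and
$\theta^{(p-1)}_n\prec\beta_n\prec\theta^{(p)}_n$, then
$P^n_{\beta_n}\to A_pM_p$.
\item[(b)] If $1\le p\le \mf q$ and $t>0$, then
$P^n_{t\theta^{(p)}_n}\to A_p\, e^{t\bb L^{(p)}} M_p$.
\item[(c)] The limit in {\rm (b)} tends to $A_pM_p$ as $t\to 0$.
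\item[(d)] The limit in {\rm (b)} tends to $A_{p+1}M_{p+1}$ as
$t\to\infty$.
\end{itemize}
Furthermore, $\pi_n$ converges to the unique metastable state of level
$\mf q+1$, whose support is $\ms V^{(\mf q+1)}$.
\end{theorem}

\begin{proposition}
\label{p1}
For $1\le p\le\mf q+1$, $j\in S_p$ and $x\in V$,
\begin{equation*}
\lim_{n\to\infty} \pi_n(\,\cdot\,|\,\ms V^{(p)}_j) = \pi^{(p)}_j\;,
\qquad
\lim_{n\to\infty} \mb P^n_x\big[\, H_{\ms V^{(p)}_j} <
H_{\breve{\ms V}^{(p)}_j}\,\big] = A_p(x,j)\;.
\end{equation*}
\end{proposition}

Both are proved together with the next result. Recall that $D_f$ is the
diagonal matrix with entries $f(x)$.

\begin{proposition}
\label{p2}
For $0\le p\le \mf q$ and $f\colon V\to\bb R$, the limit \eqref{i3}
holds uniformly for $t$ in compact subsets of $(0,\infty)$.
\end{proposition}

\subsection*{Large deviations rate function expansion}

The level two rate functional of a generator $L$ on a finite set $S$ is
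\begin{equation*}
I_L(\omega) \;=\; \sup_{u\colon S\to(0,\infty)} \; - \sum_{j\in S}
\omega(j)\, \frac{(Lu)(j)}{u(j)}\;, \quad \omega\in\ms P(S)\;.
\end{equation*}
It is convex and lower semicontinuous, and
$0\le I_L\le \max_j |L(j,j)|$. Let $\ms I_n = I_{\ms L_n}$. For
$0\le p\le\mf q$, define $\ms I^{(p)}\colon \ms P(V)\to[0,\infty]$ by
\begin{equation*}
\ms I^{(p)}(\mu) \;=\;
\begin{cases}
I_{\bb L^{(p)}}(\omega) & \text{if } \mu = \omega M_p
= \sum_{j} \omega(j)\, \pi^{(p)}_j \text{ for some }
\omega\in\ms P(S_p)\;, \\
+\infty & \text{otherwise}\;.
\end{cases}
\end{equation*}
In the first case $\omega=\mu A_p$. Thus $\ms I^{(p)}$ is well defined,
convex and lower semicontinuous.

Functionals $U_n$ on $\ms P(V)$ are said to $\Gamma$-converge to $U$
if, for every $\mu$, we have $\liminf_n U_n(\mu_n)\ge U(\mu)$ for all
sequences $\mu_n\to\mu$, and $\limsup_n U_n(\mu_n)\le U(\mu)$ for at
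least one of them. The following theorem is \cite[Theorem 3.3]{bgl} for
reversible chains, and the main result of \cite{l23} in general.

\begin{theorem}
\label{mt1}
For $0\le p\le\mf q$, the functional $\theta^{(p)}_n\ms I_n$
$\Gamma$-converges to $\ms I^{(p)}$. Moreover, $\ms I^{(p)}(\mu)=0$ if
and only if $\mu$ is a convex combination of the measures
$\pi^{(p+1)}_m$, $m\in S_{p+1}$. For $p<\mf q$, this is equivalent to
$\ms I^{(p+1)}(\mu)<\infty$.
\end{theorem}

\begin{remark}
\label{rm1}
Hypothesis \eqref{mh} is used only in Lemma \ref{l0}. All the results
therefore hold whenever the limits \eqref{lim} exist at every level.
Since $0\le\theta^{(p)}_n r^{(p)}_n(i,j)\le 1$, this is always the case
along a subsequence.
\end{remark}

\section{Longer time-scales}
\label{sec3}

In this section, we prove Theorem \ref{mt0} and Propositions \ref{p1}
and \ref{p2}. Fix $1\le p\le\mf q+1$. Until the last subsection we omit
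the index $p$, writing $S$, $\ms V$, $\ms V_j$, $A$, $M$, $\theta_n$,
$r_n$ and $\bb L$. The symbol $o(1)$ denotes a number or a matrix which
vanishes as $n\to\infty$.

\subsection*{The equilibrium potentials}

Define stochastic matrices $\hA_n$, $\hM_n$ and a $V\times S$ matrix
$B_n$ by
\begin{equation*}
\hA_n(x,j) = \mb P^n_x\big[\, X(H_{\ms V})\in \ms V_j\,\big]\;, \qquad
\hM_n(j,\cdot) = \pi_n(\,\cdot\,|\,\ms V_j)\;, \qquad
B_n = \ms L_n \hA_n\;.
\end{equation*}
As $\hA_n(x,\cdot)=\delta_j$ for $x\in\ms V_j$, we have
\begin{equation}
\label{MA}
M\hA_n = I\;, \qquad M D_f \hA_n = D_{Mf}\;.
\end{equation}
The rows of $B_n$ add up to $0$. Conditioning on the first jump shows
that $B_n(x,\cdot)=0$ for $x\notin\ms V$, and that
\begin{equation*}
B_n(x,j) \;=\; \sum_{y\in\ms V_j} R^{\ms V}_n(x,y) \;\ge\; 0\;,
\quad x\in\ms V_i\;,\;\; j\neq i\;.
\end{equation*}
Comparing with \eqref{rates}, we find that
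\begin{equation}
\label{gen}
\hM_nB_n \text{ is the generator with jump rates } r_n(i,j)\;.
\end{equation}

Each column of $B_n$ thus has a constant sign on each well.
Consequently, if $\nu$ is a measure supported on one well, then
$\sum_j |(\nu B_n)(j)| = \sum_x \nu(x)\sum_j |B_n(x,j)|$. Since $B_n$
vanishes outside the wells, it follows that
\begin{equation}
\label{sign}
\Vert N B_n\Vert \;\ge\; c(N)\, \Vert B_n\Vert \quad
\text{for $N=M$ and $N=\hM_n$}\;,
\end{equation}
where $c(N) = \min\{N(i,x) : i\in S,\, x\in\ms V_i\}$. By \eqref{well},
$c(M)>0$.

\subsection*{The intermediate time-scales}

In the next two lemmata we assume that, for some sequence $\tau_n>0$,
\begin{equation}
\label{H}
\lim_{n\to\infty}\; \sup_{\tau_n\le s\le 2\tau_n}
\Vert P^n_s - AM\Vert \;=\; 0\;.
\end{equation}
This will be provided by the preceding level. If $p=\mf q+1$, then
$B_n=0$, and $1/\theta_n$ is read as $0$.

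\begin{lemma}
\label{l1}
Assume \eqref{H}. Then $\hM_n\to M$, $\hA_n\to A$,
$\tau_n\prec\theta_n$ and $\Vert B_n\Vert = O(1/\theta_n)$. Moreover,
$P^n_{\beta_n}\to AM$ whenever $\tau_n\le\beta_n\prec\theta_n$.
\end{lemma}

\begin{proof}
For $x\in\ms V_i$, the row $x$ of $AM$ is $M(i,\cdot)$. Since
$\pi_n=\pi_nP^n_{\tau_n}$, for $y\in\ms V_i$,
\begin{equation*}
\hM_n(i,y) \;\ge\; \sum_{x\in\ms V_i} \hM_n(i,x)\, P^n_{\tau_n}(x,y)
\;=\; M(i,y) + o(1)\;.
\end{equation*}
Both $\hM_n(i,\cdot)$ and $M(i,\cdot)$ are probability measures on
$\ms V_i$, so $\hM_n\to M$. By \eqref{gen} and \eqref{rates},
$\Vert \hM_nB_n\Vert = 2\max_i\sum_{j\neq i} r_n(i,j)$ lies between
$2/(|S|\theta_n)$ and $2/\theta_n$. Hence, by \eqref{sign} for
$N=\hM_n$, there is a finite constant $C$ such that
\begin{equation}
\label{size}
\frac{2}{|S|\,\theta_n} \;\le\; \Vert B_n\Vert \;\le\;
\frac{C}{\theta_n}\;.
\end{equation}

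We turn to the separation of the scales. As $B_n=\ms L_n\hA_n$,
\begin{equation}
\label{duh}
(P^n_t - P^n_s)\, \hA_n \;=\; \int_s^t P^n_u\, B_n\, du\;.
\end{equation}
Take $s=\tau_n$, $t=2\tau_n$, and multiply on the left by $M$. By
\eqref{H}, the left-hand side is $o(1)$, and $MP^n_u = M+o(1)$
uniformly in $u\in[\tau_n,2\tau_n]$. Therefore, by \eqref{sign},
\begin{equation*}
c(M)\, \tau_n \Vert B_n\Vert \;\le\; \tau_n \Vert MB_n\Vert \;\le\;
o(1) \;+\; o(1)\, \tau_n\Vert B_n\Vert\;.
\end{equation*}
Thus $\tau_n\Vert B_n\Vert\to 0$, and $\tau_n\prec\theta_n$ by
\eqref{size}.

By \eqref{duh}, $\Vert P^n_t\hA_n - \hA_n\Vert\le t\Vert B_n\Vert$ for
all $t\ge 0$. With $t=\tau_n$, \eqref{H} and \eqref{MA} give
\begin{equation*}
\hA_n \;=\; P^n_{\tau_n}\hA_n + o(1) \;=\; AM\hA_n + o(1)
\;=\; A + o(1)\;.
\end{equation*}
Finally, if $\tau_n\le\beta_n\prec\theta_n$, then
$\beta_n\Vert B_n\Vert\to 0$, and the same bound yields
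\begin{equation*}
P^n_{\beta_n} \;=\; P^n_{\beta_n-\tau_n} P^n_{\tau_n} \;=\;
P^n_{\beta_n-\tau_n}\hA_n M + o(1) \;=\; AM + o(1)\;. \qedhere
\end{equation*}
\end{proof}

\subsection*{The time-scale $t\theta_n$}

Suppose that $p\le\mf q$. Fix $f\colon V\to\bb R$, and let
$G_n=\theta_n\ms L_n+D_f$ and $\bb G=\bb L+D_{Mf}$.

\begin{lemma}
\label{l2}
Assume \eqref{H}. Then $e^{tG_n}\to A\,e^{t\bb G}M$, uniformly for $t$
in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $T>0$ and let $\epsilon_n=\tau_n/\theta_n$, which tends to $0$ by
Lemma \ref{l1}. By the Feynman--Kac formula, $e^{tG_n}(x,y)$ is the
$\mb P^n_x$-expectation of $\exp\int_0^t f(X_{s\theta_n})\,ds$ on the
event $\{X_{t\theta_n}=y\}$. Hence
$\Vert e^{tG_n}-P^n_{t\theta_n}\Vert\le e^{t\Vert f\Vert}-1$. In
particular, $e^{tG_n}$ is bounded uniformly in $n$ and $t\in[0,T]$, and
\begin{equation}
\label{layer}
e^{\epsilon_nG_n} \;=\; AM+o(1) \;=\; \hA_nM+o(1)\;.
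\end{equation}
By Lemma \ref{l1}, the sequence $G_n\hA_n=\theta_nB_n+D_f\hA_n$ is
bounded. By the same lemma, \eqref{MA}, \eqref{gen} and \eqref{lim},
\begin{equation}
\label{avg}
MG_n\hA_n \;=\; \theta_n\hM_nB_n+D_{Mf}+o(1) \;=\; \bb G+o(1)\;.
\end{equation}

Let $Z_n(t)=e^{tG_n}\hA_n$. Its derivative
$Z_n'(t)=e^{tG_n}G_n\hA_n$ is bounded uniformly in $n$ and
$t\in[0,T]$. Thus, by \eqref{layer}, uniformly in
$t\in[\epsilon_n,T]$,
\begin{equation}
\label{proj}
e^{tG_n} \;=\; e^{(t-\epsilon_n)G_n}e^{\epsilon_nG_n} \;=\;
Z_n(t-\epsilon_n)M+o(1) \;=\; Z_n(t)M+o(1)\;.
\end{equation}
Multiply on the right by $G_n\hA_n$ and apply \eqref{avg} to get
\begin{equation*}
Z_n'(t) \;=\; Z_n(t)\,\bb G+o(1)\;, \quad
\text{uniformly in } t\in[\epsilon_n,T]\;.
\end{equation*}
Since $Z_n(\epsilon_n)=A+o(1)$, variation of constants gives
$Z_n(t)=Ae^{t\bb G}+o(1)$ uniformly on this interval. The lemma follows
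from \eqref{proj}.
\end{proof}

\subsection*{The induction}

We restore the index $p$.

\begin{proof}[Proof of Theorem \ref{mt0} and Propositions \ref{p1},
\ref{p2}]
Proposition \ref{p2} holds for $p=0$ because $\ms L_n\to\bb L^{(0)}$.
Let $1\le p\le\mf q+1$, and suppose that it holds at level $p-1$. Set
\begin{equation*}
d_n(k) \;=\; \sup_{k\le t\le 2k}
\big\Vert P^n_{t\theta^{(p-1)}_n}-A_pM_p\big\Vert\;, \quad k\ge 1\;.
\end{equation*}
By the induction hypothesis for $f=0$ and by \eqref{erg},
$\lim_k\lim_n d_n(k)=0$. Hence $d_n(k_n)\to 0$ for every sequence of
integers $k_n$ which tends to infinity slowly enough. For such a
sequence, \eqref{H} holds at level $p$ with
$\tau_n=k_n\theta^{(p-1)}_n$.

Lemma \ref{l1} now yields Proposition \ref{p1} at level $p$ and
$\theta^{(p-1)}_n\prec\theta^{(p)}_n$. It also yields Theorem
\ref{mt0}.(a), since for a given $\beta_n$ we may choose
$k_n\le\beta_n/\theta^{(p-1)}_n$ for large $n$. If $p\le\mf q$, Lemma
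\ref{l2} gives Proposition \ref{p2} at level $p$, which completes the
induction.

Assertion (b) is the case $f=0$ of Proposition \ref{p2}, (c) is clear,
and (d) is \eqref{erg}. At level $\mf q+1$ all the rows of
$A_{\mf q+1}M_{\mf q+1}$ are equal to the unique metastable state, so
$\pi_n=\pi_nP^n_{\tau_n}$ converges to it.
\end{proof}

\section{Proof of Theorem \ref{mt1}}
\label{sec4}

For a functional $U$ on $\ms P(V)$, let
$U^*(f)=\sup_\mu\{\mu f-U(\mu)\}$, $f\colon V\to\bb R$, be its Legendre
transform. For a square matrix $G$, let $\mf s(G)$ be the largest real
part of its eigenvalues, so that $e^{\mf s(G)}$ is the spectral radius
of $e^G$.

\subsection*{The $\Gamma$-convergence}

Fix $0\le p\le\mf q$ and $f\colon V\to\bb R$. Put
$G_n=\theta^{(p)}_n\ms L_n+D_f$ and $\bb G=\bb L^{(p)}+D_{M_pf}$. Since
$\theta I_L=I_{\theta L}$ for $\theta>0$, Lemma \ref{a1} gives
\begin{equation*}
(\theta^{(p)}_n\ms I_n)^*(f)=\mf s(G_n)\;, \qquad
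(\ms I^{(p)})^*(f)=\sup_{\omega\in\ms P(S_p)}
\big\{\omega M_pf-I_{\bb L^{(p)}}(\omega)\big\}=\mf s(\bb G)\;.
\end{equation*}
By Proposition \ref{p2}, $e^{G_n}\to A_p\,e^{\bb G}M_p$. This limit has
the same non-zero eigenvalues as $e^{\bb G}M_pA_p=e^{\bb G}$. The
spectral radius is a continuous function on the $V\times V$ matrices,
so $\mf s(G_n)\to\mf s(\bb G)$. The Legendre transforms thus converge
pointwise, and by Lemma \ref{a2}, $\theta^{(p)}_n\ms I_n$
$\Gamma$-converges to $\ms I^{(p)}$.

\subsection*{The zeros of $\ms I^{(p)}$}

For $\omega\in\ms P(S_p)$, the function
\begin{equation*}
\phi\;\longmapsto\;\sum_{j\in S_p}\omega(j)\,e^{-\phi(j)}\,
(\bb L^{(p)}e^\phi)(j)
\end{equation*}
is smooth and convex, and its infimum is $-I_{\bb L^{(p)}}(\omega)$. At
$\phi=0$ it vanishes and has gradient $\omega\bb L^{(p)}$. Hence
$I_{\bb L^{(p)}}(\omega)=0$ if and only if $\omega$ is stationary, that
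is, $\omega=\omega'\mf M^{(p)}$ for some $\omega'\in\ms P(S_{p+1})$.
The zeros of $\ms I^{(p)}$ are therefore the measures $\omega'M_{p+1}$.
For $p<\mf q$, these are the measures at which $\ms I^{(p+1)}$ is
finite, because $I_{\bb L^{(p+1)}}$ is bounded. \qed

\appendix

\section{Convex duality}
\label{sec5}

We prove here the two classical lemmata used in Section \ref{sec4}. We
rely on the following results.

\emph{The minimax theorem} \cite{fan}. Let $K$, $C$ be non-empty convex
subsets of Euclidean spaces, with $K$ compact. If
$\Phi\colon K\times C\to\bb R$ is convex and lower semicontinuous in
the first variable and concave in the second, then
$\min_K\sup_C\Phi=\sup_C\min_K\Phi$.

\emph{The Fenchel--Moreau theorem} \cite[Theorem 12.2]{roc}. If
$U\colon\ms P(V)\to[0,\infty]$ is convex, lower semicontinuous and not
identically infinite, then $U(\mu)=\sup_f\{\mu f-U^*(f)\}$.

The first lemma is the variational formula of \cite{dv}. The generator
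need not be irreducible.

\begin{lemma}
\label{a1}
For a generator $L$ on a finite set $S$ and $f\colon S\to\bb R$,
\begin{equation*}
\sup_{\omega\in\ms P(S)}\{\omega f-I_L(\omega)\}\;=\;\mf s(L+D_f)\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $G=L+D_f$. The left-hand side is
$\sup_\omega\inf_\phi\sum_j\omega(j)e^{-\phi(j)}(Ge^\phi)(j)$. The sum
is linear in $\omega$. It is convex in $\phi$ because the off-diagonal
entries of $G$ are non-negative. By the minimax theorem, the left-hand
side is the infimum of the numbers $c$ such that $Gu\le cu$ for some
$u>0$.

For such $c$ and $u$, we have $e^{tG}u\le e^{ct}u$, since $e^{tG}$ has
non-negative entries. Thus $\Vert e^{tG}\Vert=O(e^{ct})$, and
$\mf s(G)\le c$. Conversely, if $c>\mf s(G)$, then
$u=\int_0^\infty e^{-ct}e^{tG}\mb 1\,dt$ is finite and positive, and
$Gu=cu-\mb 1\le cu$.
\end{proof}

The second lemma is a special case of Wijsman's theorem \cite{w}.

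\begin{lemma}
\label{a2}
Let $U_n\colon\ms P(V)\to[0,\infty)$ and $U\colon\ms P(V)\to[0,\infty]$
be convex and lower semicontinuous, with $U$ not identically infinite.
If $U_n^*(f)\to U^*(f)$ for every $f$, then $U_n$ $\Gamma$-converges to
$U$.
\end{lemma}

\begin{proof}
If $\mu_n\to\mu$, then
$U_n(\mu_n)\ge\mu_nf-U_n^*(f)\to\mu f-U^*(f)$ for every $f$. By the
Fenchel--Moreau theorem, $\liminf_nU_n(\mu_n)\ge U(\mu)$.

For the upper bound we may suppose that $U(\mu)<\infty$. Write
$|\cdot|_1$ for the $\ell^1$ norm. Applied to
$\Phi(\nu,f)=U_n(\nu)+(\mu-\nu)f$, the minimax theorem gives, for
$k\ge 1$,
\begin{equation*}
m_n(k)\;:=\;\min_{\nu\in\ms P(V)}\big\{U_n(\nu)+k\,|\nu-\mu|_1\big\}
\;=\;\sup_{\Vert f\Vert\le k}\big\{\mu f-U_n^*(f)\big\}\;.
\end{equation*}
The functions $U_n^*$ are $1$-Lipschitz, so they converge uniformly on
$\{\Vert f\Vert\le k\}$. Hence $\lim_nm_n(k)\le U(\mu)$ for every $k$.
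Choose $k_n\to\infty$ so slowly that $\limsup_nm_n(k_n)\le U(\mu)$, and
let $\mu_n$ attain the minimum which defines $m_n(k_n)$. Then
$|\mu_n-\mu|_1\le m_n(k_n)/k_n\to 0$ and
$\limsup_nU_n(\mu_n)\le U(\mu)$.
\end{proof}

\end{document}
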